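\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Roth's theorem in $\Z_4^n$ by a parity count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only the pigeonhole principle and a count modulo $2$, we prove that a subset of $\Z_4^n$ with more than $3\cdot 54^{n/3}$ elements contains three distinct points in arithmetic progression.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. By a \emph{progression} we mean a triple $(p,q,r)\in G^3$ with $p+r=2q$. It is \emph{proper} if its terms are distinct, which happens precisely when $p\neq r$, and a set containing no proper progression is \emph{progression-free}.

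Roth \cite{Roth} showed that progression-free subsets of large cyclic groups have small density, and Meshulam \cite{Mes} treated general groups of odd order. Groups of even order were taken up by Lev \cite{Lev}, who obtained the bound $O(|G|/\log|G|)$ for $G=\Z_4^n$. By an intricate Fourier-analytic argument Sanders \cite{San} went beyond this.

\begin{theorem}[Sanders]\label{thm.sanders}
There is an absolute constant $c>0$ such that every progression-free subset $A$ of $G=\Z_4^n$ has
\begin{equation*}
|A|=O\left(\frac{|G|}{\log|G|\,(\log\log|G|)^{c}}\right).
\end{equation*}
\end{theorem}

The polynomial method later gave a much shorter proof of a much stronger result \cite{CLP}.

\begin{theorem}[Croot--Lev--Pach]\label{thm.clp}
Every progression-free subset of $\Z_4^n$ has at most $\kappa^n$ elements, where $\kappa:=\min_{t>0}t^{-1}(1+t)(1+t^2)=3.61\ldots$.
\end{theorem}

This form of the constant comes from Petrov and Pohoata \cite{PP}, who reproved the theorem using group rings. The shortest route to Theorem \ref{thm.sanders} that we know of in the literature is an argument of Pohoata and Zakharov \cite{PZ}. It is written for skew corners in $\F_q^n\times\F_q^n$, but for $q=2$ that is the same problem, and it yields the bound below. Our purpose is to reach this bound more simply.

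\begin{theorem}\label{thm.main}
Suppose that $A\subset\Z_4^n$ is progression-free. Then $|A|\leq 3\cdot 54^{n/3}$.
\end{theorem}

Since $|G|=64^{n/3}$ the saving is exponential in $n$, so Theorem \ref{thm.sanders} follows with any value of $c$. The proof descends from that of Croot, Lev and Pach, and we claim neither an independent method nor a better exponent. The gain is that the rank estimates, dimension counts and group rings of the earlier proofs all give way to a single application of the pigeonhole principle, invoked three times.

In \S\ref{sec.count} we deduce the counting form of Sanders's theorem from Theorem \ref{thm.main}, and in \S\ref{sec.out} we compare our argument with its predecessors. The proof of Theorem \ref{thm.main} takes up \S\S\ref{sec.fam}--\ref{sec.proof}, which can be read on their own and assume no outside result. Finally, \S\ref{sec.rem} shows that the same lemmas give Theorem \ref{thm.clp}.

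\section{Counting progressions}\label{sec.count}

For $A\subset G=\Z_4^n$ of density $\alpha>0$ put
\begin{equation*}
\Lambda(A):=\E_{x,d\in G}{1_A(x)1_A(x+d)1_A(x+2d)}.
\end{equation*}
Sanders obtains Theorem \ref{thm.sanders} from the estimate
\begin{equation*}
\Lambda(A)\geq\exp\bigl(-O\bigl(\alpha^{-1}(\log\alpha^{-1})^{-1/6}(\log\log\alpha^{-1})^{5/3}\bigr)\bigr).
\end{equation*}
This too is contained in Theorem \ref{thm.main}, since the standard averaging argument of Varnavides \cite{Var} turns that theorem into a polynomial bound.

\begin{theorem}\label{thm.count}
Suppose that $A\subset G=\Z_4^n$ has density $\alpha>0$. Then $\Lambda(A)\geq(\alpha/8)^{26}$.
\end{theorem}

\begin{proof}
Write $\theta:=(54/64)^{1/3}$, so that $\theta^{25}<1/4$, and let $k$ be the least positive integer with $3\theta^k\leq\alpha/2$. Then $\theta^{k-1}>\alpha/6$. Pick $g_0,\dots,g_k\in G$ independently and uniformly, and put
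\begin{equation*}
\phi(u):=g_0+u_1g_1+\dots+u_kg_k\quad(u\in\Z_4^k)\qquad\textrm{and}\qquad B:=\phi^{-1}(A).
\end{equation*}
We have $\E|B|=\alpha4^k$. If $(u,u+d,u+2d)$ is a proper progression in $\Z_4^k$ then some $d_i$ is a unit modulo $4$, so $(\phi(u),\sum_id_ig_i)$ is uniform on $G^2$. The progression therefore lies in $B$ with probability $\Lambda(A)$.

There are at most $16^k$ proper progressions in $\Z_4^k$. Deleting a point from each of those lying in $B$ leaves a progression-free set, so Theorem \ref{thm.main} gives
\begin{equation*}
\alpha4^k-16^k\Lambda(A)\leq3\theta^k4^k\leq\alpha4^k/2.
\end{equation*}
Hence $\Lambda(A)\geq(\alpha/8)4^{-(k-1)}\geq(\alpha/8)\theta^{25(k-1)}\geq(\alpha/8)^{26}$.
\end{proof}

\section{Outline of the proof}\label{sec.out}

As in the earlier work, we split $A$ into its fibres over the set $S\subset\F_2^n$ of residues that it occupies modulo $2$. The argument of \cite{PZ}, which builds on \cite{CLP} and on Ellenberg and Gijswijt \cite{EG}, then has three ingredients.
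\begin{enumerate}
\item A dimension count shows that many polynomials of degree at most $2n/3$ vanish off $S$.
\item A lemma on maximal supports selects one such polynomial $P$ that is non-zero on most of $S$.
\item The Croot--Lev--Pach lemma bounds the rank of the matrix $(P(h+x+y))_{x,y}$, which is diagonal on the fibre over $h$.
\end{enumerate}

We construct no such polynomial and no matrix. Instead, in the spirit of the Chevalley--Warning theorem, we arrange for an equation to have an even number of solutions, exactly one of which is trivial. Any other solution is a proper progression. The equation is solved in three `even' sets, and all three are supplied by Lemma \ref{lem.pigeon}.

Two ideas are borrowed. The expansion in Lemma \ref{lem.parity} is that of \cite{CLP}, in the symmetric form due to Tao \cite{Tao}. In group ring language it is the vanishing triple product of Petrov \cite{Pet} and of \cite[\S4]{PP}, which are the arguments closest to ours. The device of matching the first element of one set with the last element of another is also Petrov's \cite[Lemmas 1 and 2]{Pet}. He applies it to subspaces through Gaussian elimination, and credits an answer of Bogdanov as motivation. Our contribution is to notice that in $\Z_4^n$ this device needs only the pigeonhole principle, and that it deals with $S$ and with the fibres alike, so that nothing else is required.

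\section{Families}\label{sec.fam}

Write $H:=\F_2^n$. For $h,a\in H$ let $[h,a]\in\Z_4^n$ have $i$th coordinate $h_i+2a_i$, where $h_i$ and $a_i$ are read as the integers $0$ or $1$. Each element of $\Z_4^n$ has exactly one such representation. Following \cite{San}, we describe $A\subset\Z_4^n$ by its family of fibres, and we put
\begin{equation*}
A_h:=\{a\in H:[h,a]\in A\}\qquad\textrm{and}\qquad S:=\{h\in H:A_h\neq\emptyset\}.
\end{equation*}

\begin{lemma}\label{lem.fam}
Suppose that $x,y\in A_h$ are distinct, $z\in S$ and $x+y+z=h$. Then $A$ contains a proper progression.
\end{lemma}

\begin{proof}
Take $w\in A_z$. Since $2(h_i+x_i+y_i)\equiv2z_i\pmod 4$ for each $i$, we have $[h,x]+[h,y]=2[z,w]$. Moreover $[h,x]\neq[h,y]$.
\end{proof}

\section{Even sets}\label{sec.even}

For $x\in H$ and $I\subset\{1,\dots,n\}$ write $x^I:=\prod_{i\in I}x_i$, with $x^\emptyset:=1$. Let $m$ be the number of sets $I$ with $|I|\leq n/3$, and call $X\subset H$ \emph{even} if
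\begin{equation}\label{eqn.even}
\sum_{x\in X}x^I=0\quad\textrm{in }\F_2
\end{equation}
for each of these $m$ sets $I$.

\begin{lemma}\label{lem.pigeon}
Suppose that $T\subset H$ is arranged in any order. Then all but at most $m$ elements of $T$ occur as the first element of an even subset of $T$.
\end{lemma}

\begin{proof}
Let $B$ be the set of exceptions, and attach to each $X\subset B$ the list of the $m$ sums in (\ref{eqn.even}). If two different subsets had the same list, their symmetric difference would be a non-empty even subset of $B$, whose first element would not be an exception. So the lists are all different, and $2^{|B|}\leq2^m$.
\end{proof}

\begin{lemma}\label{lem.parity}
Suppose that $X,Y,Z\subset H$ are even and $h\in H$. Then $x+y+z=h$ has an even number of solutions $(x,y,z)\in X\times Y\times Z$.
\end{lemma}

\begin{proof}
Modulo $2$ the number of solutions is
\begin{equation*}
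\sum_{x\in X}\sum_{y\in Y}\sum_{z\in Z}\ \prod_{i=1}^n(x_i+y_i+z_i+h_i+1).
\end{equation*}
As $h$ is fixed, the product multiplies out to a sum of terms $x^Iy^Jz^K$ with $I,J,K$ disjoint. Such a term contributes $(\sum_{x\in X}x^I)(\sum_{y\in Y}y^J)(\sum_{z\in Z}z^K)$, which is zero because one of $I,J,K$ has size at most $n/3$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Fix an ordering of $H$. By Lemma \ref{lem.pigeon}, applied to this ordering or its reverse, each of the following fails for at most $m2^n$ points $[h,a]\in A$:
\begin{enumerate}
\item $a$ is the first element of an even set $X\subset A_h$;
\item $a$ is the last element of an even set $Y\subset A_h$;
\item $h$ belongs to an even set $Z\subset S$.
\end{enumerate}
Suppose that all three hold for some point. Then $X\cap Y=\{a\}$, so $(a,a,h)$ is the only solution of $x+y+z=h$ in $X\times Y\times Z$ with $x=y$. By Lemma \ref{lem.parity} there is another solution, and by Lemma \ref{lem.fam} it gives a proper progression in $A$, a contradiction. Thus every point of $A$ fails one of the conditions, and
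\begin{equation*}
|A|\leq3\cdot2^nm\leq3\cdot2^n\sum_{I\subset\{1,\dots,n\}}2^{n/3-|I|}=3\cdot2^{4n/3}(3/2)^n=3\cdot54^{n/3}.\qedhere
\end{equation*}
\end{proof}

\section{Concluding remarks}\label{sec.rem}

Nothing more is needed for Sanders's results. It is worth recording, however, that letting the threshold $n/3$ vary recovers the constant $\kappa$, without the entropy integral of \cite{CLP} or the regularisation of \cite{PP}.

\begin{theorem}\label{thm.sharp}
Suppose that $A\subset\Z_4^n$ is progression-free. Then $|A|\leq2N$, where $N$ is the number of pairs $(I,J)$ of subsets of $\{1,\dots,n\}$ with $|I|+2|J|\leq n$.
\end{theorem}

\begin{proof}
For an integer $k$ let $m_k$ be the number of sets $I$ with $|I|\leq k$, so that $m_k=0$ if $k<0$. Call $X$ \emph{$k$-even} if (\ref{eqn.even}) holds for all these $I$. The proof of Lemma \ref{lem.pigeon} applies unchanged to $k$-even sets, with $m_k$ in place of $m$. The proof of Lemma \ref{lem.parity} applies when $X$ and $Y$ are $(k-1)$-even and $Z$ is $(n-2k)$-even, because disjoint sets $I,J,K$ with $|I|,|J|\geq k$ have $|K|\leq n-2k$.

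Fix $0\leq k\leq n$ and suppose that $|A_h|>2m_{k-1}$. Then $h\in S$, and some $a$ is the first element of one $(k-1)$-even subset of $A_h$ and the last element of another. The argument of \S\ref{sec.proof} shows that $h$ lies in no $(n-2k)$-even subset of $S$, so there are at most $m_{n-2k}$ such $h$. On the other hand, for every $h$ we have
\begin{equation*}
|A_h|\leq2\sum_{\substack{0\leq k\leq n\\ |A_h|>2m_{k-1}}}\binom{n}{k},
\end{equation*}
since the right-hand side is the least of $2m_{-1},2m_0,\dots,2m_n$ that is at least $|A_h|$. Summing over $h$ gives $|A|\leq2\sum_{k=0}^n\binom{n}{k}m_{n-2k}=2N$.
\end{proof}

The minimum defining $\kappa$ is attained at $t=0.657\ldots<1$, and for this $t$
\begin{equation*}
N\leq\sum_{I,J}t^{|I|+2|J|-n}=t^{-n}(1+t)^n(1+t^2)^n=\kappa^n.
\end{equation*}
Cartesian powers of a progression-free set are progression-free, so $|A|^r\leq2\kappa^{rn}$ for every $r\geq1$. Letting $r\to\infty$, as in \cite{CLP}, gives Theorem \ref{thm.clp}.

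In the other direction there are progression-free subsets of $\Z_4^n$ of size $\Omega(3^n/\sqrt{n})$, by a construction of Elsholtz (see \cite{San} and \cite{EP}). Our argument does nothing to narrow the gap between $3$ and $\kappa$.

\end{document}
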